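# A DIRECT APPROACH TO WEAKLY COLLECTIONWISE HAUSDORFF SPACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the independence results of LaBerge and Landver. After a weakly compact cardinal is Levy collapsed to $\omega_2$, every first countable $<\!\aleph_2$-collectionwise Hausdorff space is weakly $\aleph_2$-collectionwise Hausdorff. If the cardinal is strongly compact and GCH holds above it, every such space is weakly collectionwise Hausdorff. One argument gives both results: take limits of conditions along a filter, then press down. We also give a self-contained construction of the counterexample from $\square(\theta)$. The last section applies the same method to integer-valued functions.

## §1 Introduction

Many questions in set-theoretic topology ask how far the small subsets of a space control the large ones. For the separation of points by open sets, LaBerge and Landver [LL] showed that the answer depends on the set theory. This paper simplifies their proof.

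A set of points is *separated* if its members have pairwise disjoint open neighbourhoods. A space is *$<\!\theta$-collectionwise Hausdorff* ($<\!\theta$-cwH) if all its closed discrete sets of size less than $\theta$ are separated. Following Tall [Ta], it is *weakly $\theta$-cwH* if each closed discrete set of size $\theta$ contains a separated set of size $\theta$. It is *weakly cwH* if this holds for all $\theta$. The following is a variant of a question of Fleissner.

**Question 1.** *Must a first countable $<\!\aleph_2$-cwH space be weakly $\aleph_2$-cwH, or even weakly cwH?*

The main result of [LL], Theorems 3–5 there, is that the answer is negative under $\square(\omega_2)$ and positive after Levy collapsing a suitable large cardinal. These are Theorems 1–3 below, with strong compactness in place of supercompactness. Shelah [S, 1.5A–B] obtains a related positive result in a model of Foreman and Laver, which starts from a huge cardinal.

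The proof in [LL] first codes spaces by families of finite subsets of $\omega\times\omega$. For the positive results, it then proves a preservation lemma using elementary submodels. This lemma is applied once through $\Pi^1_1$-reflection and once through a lifted supercompact embedding. We need none of these steps. We work in a single generic extension, where we find a rule for assigning neighbourhoods to points one at a time. The pressing down lemma turns that rule into a separated stationary set. We also prove the two results that [LL] quote for these theorems: Todorcevic's properties of $\rho_2$, and the singular case, which they derive from work of Watson.

Several of the ideas are borrowed.

- The search in Lemma 1, which excludes the value $n$ at step $n$, comes from the Main Lemma of [LL]. Pressing down on the finite sequence it produces is familiar from the Erdős–Dushnik–Miller theorem.
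- Our Main Lemma is an elementary form of the ideal with a countably closed dense set, due to Laver and to Galvin, Jech and Magidor [GJM]. For supercompact cardinals, similar strategies come from König's game reflection [K], which Dorais [D] uses to colour graphs.
- The function in Theorem 1 and its three properties are Todorcevic's ([To2, §§6.3, 7.1]; see also [LM]). The gain there is only a short verification and a smaller space. A space with one isolated point for each pair also appears in [S, 2.5].
- Lemma 2 is proved by the canonization method of Erdős, Hajnal and Rado [EHR].

## §2 Strategies and First Countable Collectionwise Hausdorff Spaces

Let $X$ be first countable, and identify a closed discrete subset of $X$ with a cardinal $\theta$. Fix a decreasing open base $\{U_n(\alpha):n\in\omega\}$ at each $\alpha<\theta$. A function $f:\theta\to\omega$ *separates* $A\subseteq\theta$ if the sets $U_{f(\alpha)}(\alpha)$, $\alpha\in A$, are pairwise disjoint.

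Let $I$ be a family of subsets of $\theta$, and let $f_x:\theta\to\omega$ for $x\in I$. A *strategy* for $\langle f_x:x\in I\rangle$ is a function $\sigma:\theta^{<\omega}\to\omega$ with the following property. For all $\beta,\alpha_0,\alpha_1,\ldots<\theta$, some $x\in I$ contains all these ordinals and satisfies
$$f_x(\alpha_n)=\sigma(\alpha_0,\dots,\alpha_n)\qquad(n\in\omega).$$

**Lemma 1.** *Let $\theta$ be regular and uncountable. Suppose that each $f_x$ separates $x$, and that $\langle f_x:x\in I\rangle$ has a strategy $\sigma$. Then every stationary $S\subseteq\theta$ has a separated stationary subset.*

*Proof.* Given $\beta\in S$, choose $\alpha_0,\alpha_1,\ldots<\beta$, for as long as possible, so that
$$U_{\sigma(\alpha_0,\dots,\alpha_n)}(\alpha_n)\cap U_n(\beta)\neq\emptyset .$$
If this went on forever, we could take $x$ as in the definition of a strategy. The step $n=f_x(\beta)$ would then show that $f_x$ does not separate $\alpha_n$ from $\beta$. So the search ends with a finite, possibly empty, sequence $t_\beta$ of ordinals below $\beta$.

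By pressing down, $t_\beta$ is a fixed sequence $t$, say of length $n$, for all $\beta$ in a stationary $T\subseteq S$. Since the search could not continue,
$$U_{\sigma(t^\frown\alpha)}(\alpha)\cap U_n(\beta)=\emptyset\qquad(\alpha<\beta,\ \beta\in T).$$
Hence $\alpha\mapsto\max\{n,\sigma(t^\frown\alpha)\}$ separates $T$. ∎

The next lemma is needed only for Theorem 3.

**Lemma 2.** *Let $\theta$ be a singular strong limit cardinal. A first countable space that is weakly $\mu$-cwH for all $\mu<\theta$ is weakly $\theta$-cwH.*

*Proof.* Let $\nu=\operatorname{cf}\theta$. Choose regular cardinals $\theta_j<\theta$ $(j<\nu)$, cofinal in $\theta$, with $\theta_j>2^{\nu+\sum_{i<j}\theta_i}$. In the closed discrete set $\theta$, choose disjoint separated sets $D_j$ of size $\theta_j$, and one function $f$ that separates each of them. Put
$$\tau(\alpha,\beta)=\{(m,n):U_m(\alpha)\cap U_n(\beta)=\emptyset\}.$$

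We use the pigeonhole principle twice. First take $D'_j\in[D_j]^{\theta_j}$ such that, for each $\alpha\in\bigcup_{i<j}D_i$, the set $\tau(\alpha,\beta)$ has the same value $\tau_j(\alpha)$ for all $\beta\in D'_j$. Then take $D''_i\in[D'_i]^{\theta_i}$ on which $\alpha\mapsto\langle\tau_j(\alpha):i<j<\nu\rangle$ is constant. Now $\tau$ is constant on $D''_i\times D''_j$ whenever $i<j$.

Pick $y_i\in D''_i$. There are $J\in[\nu]^\nu$ and a function $g$ separating $\{y_i:i\in J\}$. Giving $\alpha\in D''_i$ the value $\max\{f(\alpha),g(y_i)\}$ separates $\bigcup_{i\in J}D''_i$, a set of size $\theta$. ∎

## §3 Independence Results

We begin with the counterexample. For regular uncountable $\theta$, the principle $\square(\theta)$ provides clubs $C_\beta\subseteq\beta$ $(\beta<\theta)$ such that:

1. $C_\delta=C_\beta\cap\delta$ whenever $\delta$ is a limit point of $C_\beta$;
2. no club $C\subseteq\theta$ satisfies $C_\delta=C\cap\delta$ at all its limit points $\delta<\theta$.

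We may take $C_{\beta+1}=\{\beta\}$.

**Theorem 1.** *If $\theta$ is regular and uncountable and $\square(\theta)$ holds, then some zero-dimensional first countable Hausdorff space is $<\!\theta$-cwH but not weakly $\theta$-cwH.*

*Proof.* Define $h_\beta:\beta+1\to\omega$ by recursion on $\beta$:
$$h_\beta(\beta)=0,\qquad h_\beta(\alpha)=h_{\min(C_\beta\setminus\alpha)}(\alpha)+1\quad(\alpha<\beta).$$
Thus $h_\beta(\alpha)$ is Todorcevic's $\rho_2(\alpha,\beta)$.

**Claim 1.** *If $\delta\le\beta$ is a limit ordinal, then there is $k\in\omega$ with $h_\beta=h_\delta+k$ on a final segment of $\delta$. If $k=0$, then $C_\delta=C_\beta\cap\delta$.*

Use induction on $\beta$. If $\delta=\beta$ or $\delta$ is a limit point of $C_\beta$, then $C_\delta=C_\beta\cap\delta$, so $h_\beta$ and $h_\delta$ agree below $\delta$. Otherwise let $\beta'=\min(C_\beta\setminus\delta)$. Then $h_\beta=h_{\beta'}+1$ on a final segment of $\delta$, and the induction hypothesis gives the claim with $k\ge1$.

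**Claim 2.** *If $\beta<\gamma$, then $h_\beta-h_\gamma$ is bounded on $\beta$.*

Otherwise the least $\delta\le\beta$ on which it is unbounded is a limit ordinal. By Claim 1 the difference is constant on a final segment of $\delta$. This contradicts the minimality of $\delta$.

**Claim 3.** *If $B\in[\theta]^\theta$, then $\{h_\beta(\alpha):\alpha<\beta\text{ in }B\}$ is unbounded in $\omega$.*

Suppose it is bounded by $N$. For each limit point $\delta<\theta$ of $B$, put
$$\ell(\delta)=\limsup_{\alpha\in B\cap\delta,\ \alpha\to\delta}h_\delta(\alpha).$$
Claim 1, with $\beta\in B\setminus\delta$, gives $\ell(\delta)\le N$. Let $n$ be the least value that $\ell$ takes on a stationary set. By pressing down, there are $\eta<\theta$ and an unbounded $T\subseteq\theta$ such that $h_\beta\le n$ on $B\cap(\eta,\beta)$ for all $\beta\in T$. By the minimality of $n$, there is a club $E$ of limit points of $B$ above $\eta$ on which $\ell\ge n$.

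Let $\delta\in E$ and $\delta<\beta\in T$. The number $k$ of Claim 1 satisfies $n+k\le\ell(\delta)+k\le n$. Hence $k=0$ and $C_\delta=C_\beta\cap\delta$. As $T$ is unbounded, $C=\bigcup_{\delta\in E}C_\delta$ is a club with $C\cap\delta=C_\delta$ for all $\delta\in E$. By (1), this equation holds at every limit point of $C$, contrary to (2). This proves Claim 3.

Now let $X$ be the disjoint union of $\theta$ and $\{(\alpha,\beta):\alpha<\beta<\theta\}$. The pairs are isolated, and the basic neighbourhoods of $\gamma<\theta$ are
$$U_n(\gamma)=\{\gamma\}\cup\{(\alpha,\beta):\gamma\in\{\alpha,\beta\},\ h_\beta(\alpha)\ge2n\}.$$
For $\alpha<\beta$ we have
$$U_m(\alpha)\cap U_n(\beta)=\emptyset\iff h_\beta(\alpha)<2\max\{m,n\}.$$
Also $\bigcap_nU_n(\gamma)=\{\gamma\}$. So points and basic neighbourhoods are closed, and $X$ is first countable, zero-dimensional and Hausdorff. The set $\theta$ is closed and discrete.

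Fix $\gamma<\theta$. For $\beta<\gamma$, use Claim 2 to choose $n_\beta\in\omega$ with $h_\beta<h_\gamma+n_\beta$ on $\beta$, and put $f(\beta)=h_\gamma(\beta)+n_\beta$. Then $h_\beta(\alpha)<f(\alpha)+f(\beta)$ for $\alpha<\beta<\gamma$, so $f$ separates $\gamma$. Given a closed discrete $A\subseteq X$ of size less than $\theta$, separate $A\cap\theta$ in this way. Remove the closed set $A\setminus\theta$ from the neighbourhoods, and use singletons for its points. Thus $X$ is $<\!\theta$-cwH.

Finally, a function separating a subset of $\theta$ of size $\theta$ would have a constant value $m$ on a further subset $B$ of size $\theta$. Then $h_\beta(\alpha)<2m$ for all $\alpha<\beta$ in $B$, contrary to Claim 3. ∎

We turn to the positive results. For inaccessible $\kappa$, let $\mathbb P$ be the Levy collapse of $\kappa$ to $\omega_2$. Its conditions are the countable partial functions $p$ on $\kappa\times\omega_1$ with $p(\xi,\eta)<\xi$. We regard them as sets of triples, ordered by reverse inclusion. Let $G$ be $\mathbb P$-generic over $V$. We use the standard facts that $|\mathbb P|=\kappa$, that $\mathbb P$ adds no $\omega$-sequences of elements of $V$, and that $\kappa=\omega_2$ in $V[G]$.

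Suppose that either $\kappa$ is strongly compact and $\theta\ge\kappa$ is a cardinal, or $\kappa$ is weakly compact and $\theta=\kappa$. Let $I=[\theta]^{<\kappa}$, computed in $V$. A filter *measures* a set if it contains that set or its complement. The large cardinal enters through the following standard fact, which holds in $V$.

**Fact.** *Any $\theta$ subsets of $I$ are measured by some proper $\kappa$-complete filter on $I$ that contains $\{x:\alpha\in x\}$ for every $\alpha<\theta$.*

*Proof.* In the strongly compact case, take a fine $\kappa$-complete ultrafilter. In the weakly compact case, list the sets as $A_\xi$ $(\xi<\kappa)$, and note that $\kappa\subseteq I$. For $\eta<\kappa$ and $b:\eta\to2$, let
$$Z_b=\{\gamma\in[\eta,\kappa):\forall\xi<\eta\ (\gamma\in A_\xi\leftrightarrow b(\xi)=1)\}.$$
The $b$ with $Z_b\ne\emptyset$ form a $\kappa$-tree, which has a cofinal branch. The sets $Z_b$ along this branch generate the filter. ∎

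**Main Lemma.** *With $\kappa$, $\theta$ and $I$ as above, every family $\langle f_x:x\in I\rangle\in V[G]$ of functions from $\theta$ to $\omega$ has a strategy in $V[G]$.*

*Proof.* Let $\dot F$ name the map $(x,\alpha)\mapsto f_x(\alpha)$. We may assume that every condition forces $\dot F:I\times\theta\to\omega$.

Work first in $V$. Given $q:I\to\mathbb P$, $p\in\mathbb P$ and $\alpha<\theta$, choose $q^{p,\alpha}:I\to\mathbb P$ as follows. For every $x$, the condition $q^{p,\alpha}(x)$ extends $q(x)$, decides $\dot F(x,\alpha)$, and also extends $p$ if $p$ is compatible with $q(x)$. Let $Q$ be the closure of the constant function $\emptyset$ under these $\theta$ operations, so $|Q|\le\theta$. Take a filter as in the Fact that measures all the sets
$$\{x:s\in q(x)\}\quad\text{and}\quad\{x:q(x)\Vdash\dot F(x,\alpha)=k\},$$
where $q\in Q$, $s\in\kappa\times\omega_1\times\kappa$, $\alpha<\theta$ and $k\in\omega$. "Almost all" will refer to this filter. For $q\in Q$, put
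$$\lim q=\{s:s\in q(x)\text{ for almost all }x\}.$$
Any subset of $\lim q$ of size at most $\aleph_1$ lies in a single $q(x)$, so $\lim q$ is a condition. Moreover,

$(*)$  *if $p\le\lim q$, then $p$ is compatible with $q(x)$ for almost all $x$.*

Indeed, fewer than $\kappa$ of the triples that occur in conditions conflict with $p$. None of them belongs to $\lim q$, so by $\kappa$-completeness almost every $q(x)$ omits them all.

By $(*)$, $p\le\lim q$ implies $\lim q^{p,\alpha}\le p$. So for each $\alpha$, the conditions $\lim q^{p,\alpha}$ are dense below $\lim q$.

In $V[G]$ we can therefore choose $q_t\in Q$ with $\lim q_t\in G$, by recursion on $t\in\theta^{<\omega}$. Start with the constant function $\emptyset$, and take $q_{t^\frown\alpha}$ of the form $(q_t)^{p,\alpha}$. Let $\sigma(t^\frown\alpha)$ be the number $k$ such that
$$q_{t^\frown\alpha}(x)\Vdash\dot F(x,\alpha)=k\quad\text{for almost all }x.$$
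It exists by the countable completeness of the filter in $V$. The value $\sigma(\emptyset)$ is irrelevant.

To see that $\sigma$ is a strategy, let $\beta,\alpha_0,\alpha_1,\ldots<\theta$ be given. Write $q_n=q_{\langle\alpha_0,\dots,\alpha_n\rangle}$ and $k_n=\sigma(\alpha_0,\dots,\alpha_n)$. The sequence $\langle(\alpha_n,q_n,k_n):n\in\omega\rangle$ lies in $V$, so $p^*=\bigcup_n\lim q_n$ is a condition in $G$. The set
$$Z=\{x\in I:\beta\in x\text{ and, for all }n,\ \alpha_n\in x\text{ and }q_n(x)\Vdash\dot F(x,\alpha_n)=k_n\}$$
belongs to the filter. For each $x$, the sets $q_n(x)$ increase with $n$. So by $(*)$ and countable completeness, for every $p\le p^*$ there is $x\in Z$ such that $p\cup\bigcup_nq_n(x)$ is a condition. By genericity, some $x\in Z$ has $q_n(x)\in G$ for all $n$. For this $x$ we have $f_x(\alpha_n)=k_n$ for all $n$, as required. ∎

**Theorem 2.** *If $\kappa$ is weakly compact, then in $V[G]$ all first countable $<\!\aleph_2$-cwH spaces are weakly $\aleph_2$-cwH.*

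*Proof.* Identify a closed discrete set of size $\aleph_2$ with $\theta=\kappa$. Each $x\in I$ has size at most $\aleph_1$ in $V[G]$, so some $f_x:\theta\to\omega$ separates it. The Main Lemma gives a strategy, and Lemma 1 gives a separated set of size $\theta$. ∎

Since $\square(\omega_2)$ holds unless $\omega_2$ is weakly compact in $L$ [To1], Theorems 1 and 2 recover the equiconsistency in [LL] between the conclusion of Theorem 2 and the existence of a weakly compact cardinal.

**Theorem 3.** *If $\kappa$ is strongly compact (in particular, if it is supercompact) and GCH holds above $\kappa$, then in $V[G]$ all first countable $<\!\aleph_2$-cwH spaces are weakly cwH.*

*Proof.* We show by induction on $\theta$ that such a space is weakly $\theta$-cwH. For $\theta\le\aleph_1$ this follows from the hypothesis. For regular $\theta\ge\kappa$, apply the Main Lemma and Lemma 1 exactly as in Theorem 2. Finally, $|\mathbb P|=\kappa$, so forcing with $\mathbb P$ does not increase $2^\mu$ for $\mu\ge\kappa$. Hence every singular cardinal of $V[G]$ is a strong limit, and Lemma 2 applies. ∎

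## §4 Integer-Valued Functions

The same search proves Theorem 7 of [LL], again from strong compactness. Given functions $h_\beta:\beta\to\omega$ $(\beta<\theta)$, call $A\subseteq\theta$ *weakly bounded* if there is $g:\theta\to\omega$ such that each $\beta\in A$ has an $n\in\omega$ with $h_\beta<g+n$ on $\beta$.

**Theorem 4.** *Let $\kappa$ be strongly compact. In $V[G]$, let $\theta\ge\omega_2$ be regular, and let $\langle h_\beta:\beta<\theta\rangle$ be such that all subsets of $\theta$ of size $\aleph_1$ are weakly bounded. Then every stationary $S\subseteq\theta$ has a weakly bounded stationary subset.*

*Proof.* For $x\in I$, let $f_x$ witness that $x$ is weakly bounded, and let $\sigma$ be a strategy for these functions. Given $\beta\in S$, choose $\alpha_0,\alpha_1,\ldots<\beta$, for as long as possible, with
$$h_\beta(\alpha_n)\ge\sigma(\alpha_0,\dots,\alpha_n)+n.$$
An infinite search would give $x\ni\beta$ with $h_\beta(\alpha_n)\ge f_x(\alpha_n)+n$ for every $n$, which is impossible. By pressing down, the search ends with the same sequence $t$ for all $\beta$ in a stationary $T\subseteq S$. Then $g(\alpha)=\sigma(t^\frown\alpha)$ witnesses that $T$ is weakly bounded. ∎

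GCH was used only to make singular cardinals strong limits. Our argument leaves the following undecided.

**Question 2.** *Does Theorem 3 hold without any assumption on cardinal arithmetic?*
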